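\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\g}{\mathfrak{g}_{geo}}

\begin{document}
\title{Coxeter wheels and simple Lie algebras via flat geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Jeong and Kim realized each $ADE$ root system by the edges and spokes of a planar wheel made from the Milnor fiber of a simple curve singularity, and built the simple Lie algebra from these arcs. We give a short proof of their theorem. In the flat metric of the Gelfand--Leray form, the monodromy is locally a rotation. If a spoke met its monodromy image, the center of this rotation would be a fixed point, and the monodromy has none. Hence every spoke is a root. Polarization and a count of lengths then identify the root system, with no computation of Seifert or monodromy matrices.
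\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Simple curve singularities and their root systems}
A Dynkin diagram $\Gamma$ of type $ADE$ with $k$ vertices determines a simple Lie algebra. It has $kh$ roots, where $h$ is the Coxeter number. The diagram also labels a curve singularity $f=x^p+x^\epsilon y^q$, as follows.
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
$\Gamma$ & $A_k$ & $D_k$ $(k\ge4)$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$(p,q,\epsilon)$ & $(k+1,2,0)$ & $(k-1,2,1)$ & $(4,3,0)$ & $(3,3,1)$ & $(5,3,0)$\\ \hline
$h$ & $k+1$ & $2k-2$ & $12$ & $18$ & $30$
\end{tabular}
\end{center}
Classically, one recovers the roots as the vanishing cycles of $f+z^2$ (see \cite{AGV}). Cho, Jeong and Kim \cite{CJK} found them as arcs on the Milnor fiber of $f$ itself, and displayed all of them as segments in one planar figure, the \emph{Coxeter wheel}. The results stated below are theirs. Our contribution is a simpler proof.

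\subsection{Background from singularity theory}
The weights of $f$ are $w_x=1/p$ and $w_y=(p-\epsilon)/pq$, and
\begin{equation}\label{eq:weights}
w_x+w_y=\tfrac12+\tfrac1h .
\end{equation}
The Milnor fiber $M$ is the curve $F=\{f=1\}$ with its ends truncated. The geometric monodromy is
$$\rho(x,y)=(e^{2\pi i w_x}x,\;e^{2\pi i w_y}y).$$
It fixes only the origin of $\C^2$, so it has \emph{no fixed point on $F$}. Undoing the weight flow in a collar gives a map $\rho'$ that fixes $\partial M$ pointwise. Put $H=H_1(M,\partial M;\Z)$, and let $\var:H\to H_1(M;\Z)$ be the variation operator $[L]\mapsto[\rho'(L)-L]$. With $\bullet$ for the intersection number, set
$$\langle\alpha,\beta\rangle=\var(\alpha)\bullet\beta,\qquad(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .$$
Thus $(\cdot,\cdot)$ is minus the symmetrized Seifert form, transported to $H$.

We use three facts of Picard--Lefschetz theory \cite[\S\S1--2]{AGV}. They hold for every isolated plane curve singularity of Milnor number $k$.
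\begin{itemize}
\item[(S1)] $H\cong\Z^k$, the map $\var$ is an isomorphism, and $\langle\alpha,\beta\rangle=\langle\beta,\rho_*\alpha\rangle$.
\item[(S2)] A distinguished collection of vanishing cycles is the image under $\var$ of a basis $\alpha_1,\dots,\alpha_k$ of $H$, which we also call \emph{distinguished}. Such bases exist. The matrix $(\langle\alpha_i,\alpha_j\rangle)$ is triangular, always on the same side, with diagonal entries $1$.
\item[(S3)] A distinguished basis stays distinguished if a member changes sign, or if two consecutive members $\beta,\gamma$ are replaced by either of the ordered pairs
$$\gamma-(\beta,\gamma)\beta,\ \ \beta\qquad\text{or}\qquad\gamma,\ \ \beta-(\beta,\gamma)\gamma .$$
\end{itemize}
The two replacements are the usual braid moves. Their coefficient $-(\beta,\gamma)$ is forced by (S2).

\subsection{Main result 1: Geometric roots}
Let $\Phi_\Gamma=\{\alpha\in H\mid(\alpha,\alpha)=2\}$. Its elements are called \emph{geometric roots}.

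\begin{thm}[{\cite[Theorems 1.7 and 1.8]{CJK}}]\label{thm:roots}
The following statements hold.
\begin{enumerate}
\item The form $(\cdot,\cdot)$ is positive definite, and $\Phi_\Gamma$ is a root system of type $\Gamma$ that generates $H$.
\item For a nonzero $\alpha\in H$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $(\alpha,\alpha)=2$.
\item[(ii)] $(\alpha,\alpha)\le2$.
\item[(iii)] $\alpha$ is the class of an embedded connected arc $L$ with $L\cap\rho(L)=\emptyset$.
\item[(iv)] $\var(\alpha)$ belongs to a distinguished collection of vanishing cycles.
\end{itemize}
\end{enumerate}
\end{thm}

The condition $\alpha\neq0$ is implicit in \cite{CJK}. It is needed because $0$ satisfies (ii) and (iii).

\subsection{Main result 2: Spokes of the Coxeter wheel}
The wheel $W$ is a polygonal region in the plane with a map to the Milnor fiber, under which its vertices correspond to punctures (see Section \ref{sec:wheel}). A \emph{spoke} is a segment in $W$ that joins two vertices and contains no other vertex. In particular, we count edges as spokes. An oriented spoke has a class in $H$.

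\begin{thm}[{\cite[Theorem 1.12]{CJK}}]\label{thm:wheel}
The classes of the oriented spokes of $W$ are exactly the geometric roots. Spokes with the same class are equal as vectors in the plane.
\end{thm}

\subsection{Main result 3: The Lie algebra}
\begin{defn}[\cite{CJK}]\label{def:lie}
Let $\g=H_1(M;\Z)\oplus\bigoplus_{\alpha\in\Phi_\Gamma}\Z g_\alpha$ and $N_{\alpha,\beta}=(-1)^{\langle\beta,\alpha\rangle}$. For $v,v'\in H_1(M;\Z)$ and $\alpha,\beta\in\Phi_\Gamma$, put
$$[v,v']=0,\qquad[v,g_\alpha]=-[g_\alpha,v]=\big(v\bullet(\alpha+\rho_*\alpha)\big)g_\alpha,$$
$$[g_\alpha,g_\beta]=\begin{cases}-\var(\alpha)&\text{if }\alpha+\beta=0,\\ N_{\alpha,\beta}\,g_{\alpha+\beta}&\text{if }\alpha+\beta\in\Phi_\Gamma,\\0&\text{otherwise.}\end{cases}$$
\end{defn}

\begin{thm}[{\cite[Theorem 7.1]{CJK}}]\label{thm:lie}
This bracket makes $\g$ a Lie algebra over $\Z$, and $\g\otimes\C$ is the simple Lie algebra of type $\Gamma$.
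\end{thm}

\subsection{The method and its relation to earlier work}
The proof in \cite{CJK} reads a Seifert matrix from pictures in each type. For $E_6$, $E_7$ and $E_8$, it then computes a monodromy matrix and inspects all its powers to locate the roots. Disjointness of spokes from their monodromy images is checked region by region. Condition (iv) is treated with theorems of Gusein-Zade \cite{GZ} and Gabrielov \cite{Ga} and the root system of $f+z^2$.

We argue in the opposite order. Disjointness comes first, from one fixed point argument valid in all types (Lemma \ref{lem:rhombus}). It gives the norm of every spoke, and the inner products we need follow by polarization. Condition (iv) follows from a descent argument, also valid in all types. Since the wheels are defined type by type, some elementary plane geometry is still done separately for each of them.

Several ingredients are known. The disjointness condition comes from \cite{BCCJP}. It is observed in \cite[Remark 1.11]{CJK} that these Milnor fibers are translation surfaces, and work in progress of A'Campo and Portilla Cuadrado on flat metrics is mentioned there. The vector field dual to the Gelfand--Leray form is the framing used in \cite{PS}. The flat surfaces themselves are familiar from billiards \cite{Ve,Vo,KS}, and Leininger \cite{Le} related them to Dynkin diagrams. Our descent adapts an idea of Baumeister, Dyer, Stump and Wegener \cite{BDSW}, who use braid moves to lower the peaks of a path in the Bruhat graph. The bracket is an instance of the Frenkel--Kac construction \cite{FK}, \cite[\S7.8]{Kac}, and signs given by the Seifert form also occur in \cite{BM}. Section \ref{sec:lie} is a compact version of the standard verification. Theorem \ref{thm:roots}(1) alone could also be deduced from the classical theory of $f+z^2$. None of the results mentioned in this subsection is assumed below.

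\subsection{Organization of the paper}
Section \ref{sec:flat} describes the flat metric and gives a criterion for a straight arc to be a root. Section \ref{sec:wheel} constructs the wheels and applies the criterion to their spokes. Theorems \ref{thm:roots}(1) and \ref{thm:wheel} are proved in Section \ref{sec:roots}, Theorem \ref{thm:roots}(2) in Section \ref{sec:equiv}, and Theorem \ref{thm:lie} in Section \ref{sec:lie}.

For $A_1$, the fiber is an annulus, $\rho$ rotates it by half a turn, and the wheel degenerates to one arc across it. This arc generates $H$, and Theorems \ref{thm:roots} and \ref{thm:wheel} are immediate from (S2). In Sections \ref{sec:flat}--\ref{sec:equiv} we therefore assume $h\ge3$.

\section{Flat geometry of Milnor fibers}\label{sec:flat}

\subsection{The flat metric}
The Gelfand--Leray form $\omega=dy/f_x=-dx/f_y$ is holomorphic and nowhere zero on $F$. Its local primitives are charts that differ by translations, so lengths and directions make sense on $F$. By \eqref{eq:weights},
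\begin{equation}\label{eq:rot}
\rho^*\omega=e^{i\theta}\omega,\qquad\theta=\pi+\frac{2\pi}{h}.
\end{equation}
Let $\Fb$ be the smooth compactification of $F$. The added points are the \emph{punctures}. We call a map $\phi$ from a plane region to $\Fb$ \emph{flat} if $\phi^*\omega=dz$.

The group $G$ of diagonal symmetries of $f$ has order $pq$ and acts on $\Fb$ by isometries, with quotient map $u=x^p$. Substitution gives
$$\omega=\mathrm{const}\cdot u^{b-1}(1-u)^{1/q-1}\,du,\qquad b=\frac{q-\epsilon}{pq}.$$
By the Schwarz--Christoffel formula, $\Fb/G$ is the double of a Euclidean triangle with vertices $u=0,1,\infty$ and with angles $\pi b$ at $0$ and $\pi/q$ at $1$. In particular, $\omega$ is holomorphic on $\Fb$, and the cone angle at each puncture is a positive multiple of $2\pi$.

Cut both copies of the triangle along the altitude from $\infty$, and lift the cuts to $\Fb$. Over $u=1$ there are $p$ points, each with ramification index $q$. Over $u=0$ there are $q$ points of $F$ if $\epsilon=0$, and one puncture if $\epsilon=1$. Hence $\Fb$ is tiled as follows.
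\begin{itemize}
\item There are $pq$ isosceles \emph{$B$-triangles}, with apex over $u=0$ and apex angle $2\pi b$. The group $G$ permutes them simply transitively. They form $q$ regular $p$-gons if $\epsilon=0$, and a single fan around a puncture if $\epsilon=1$.
\item If $q=3$, the bases of the $B$-triangles are the sides of $p$ equilateral \emph{$A$-triangles}, centered at the points with $y=0$. If $q=2$, the bases are glued in pairs, and $(x,y)\mapsto(x,-y)$ acts as the half-turn about the midpoint of each.
\end{itemize}
We scale $\omega$ so that the bases have length $1$. The pieces are those of \cite[\S\S2--3]{CJK}, and $\omega$ accounts for the Euclidean shapes chosen there.

We take $M$ to be $\Fb$ minus open discs of the same small radius about the punctures. Then $H$ is the first homology of $\Fb$ relative to the punctures. It is generated by the bases of the $B$-triangles, together with their legs if $\epsilon=1$. The period $\int_\alpha\omega$ is defined for every $\alpha\in H$.

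\subsection{Arcs disjoint from their monodromy images}
A \emph{straight arc} is a straight path in $F$ from a puncture to a puncture. It is embedded: its direction is constant, so if it visited a point twice it would be periodic.

\begin{lemma}\label{lem:norm}
Let $L$ be an embedded arc in $M$ with ends on $\partial M$ and $L\cap\rho(L)=\emptyset$. Then $\langle[L],[L]\rangle\le1$, with equality if $L$ is straight.
\end{lemma}

\begin{proof}
Let $L$ run from $P$ to $Q$. Then $\var[L]$ is represented by
$$\tau_P+\rho(L)-\tau_Q-L,$$
where $\tau_P$ is the path in $\partial M$ from $P$ to $\rho(P)$ given by the weight flow, and similarly for $\tau_Q$. Along these paths $\arg y$ increases by $2\pi w_y$. At each puncture $y\to\infty$, and $f_x$ is asymptotic to a nonzero multiple of $y^{(1-w_x)/w_y}$. So the primitive of $\omega$ that vanishes at the puncture is asymptotic to a nonzero multiple of $y^{(w_x+w_y-1)/w_y}$. Therefore $\tau_P$ and $\tau_Q$ turn clockwise about their punctures through the flat angle
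$$2\pi(1-w_x-w_y)=\pi-2\pi/h<\pi .$$

Push $L$ slightly to its right, to an arc $L'$ disjoint from $L$ and $\rho(L)$. Only $\tau_P$ and $\tau_Q$ contribute to $\var[L]\bullet[L']$. A clockwise path crosses an arc leaving the puncture positively, and an arc entering it negatively. The path $\tau_P$ immediately crosses the initial end of $L'$, which contributes $+1$. The path $\tau_Q$ moves away from the final end of $L'$ and never reaches it. The only other possible crossings are of $\tau_P$ with the final end and of $-\tau_Q$ with the initial end, and each would contribute $-1$.

If $L$ is straight, its two ends point away from their punctures in opposite directions. Thus they lie at different punctures or are separated by an angle of at least $\pi$, and the negative crossings do not occur.
\end{proof}

The \emph{rhombus} of a plane segment is the union of the two isosceles triangles that have the segment as base and base angles $\pi/h$. The next lemma is the main step.

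\begin{lemma}\label{lem:rhombus}
Let $\phi$ be a flat map from the open rhombus of a segment to $F$, taking the open segment to a straight arc $L$. Then $L\cap\rho(L)=\emptyset$. Consequently $[L]\in\Phi_\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\rho(\phi(z))=\phi(z')$ for interior points $z,z'$ of the segment. Since $\rho$ has no fixed point, $z\ne z'$. Let $r$ be the rotation of the plane through $\theta$ with $r(z)=z'$, and let $o$ be its center. The triangle $zoz'$ is isosceles with base angles $\pi/h$, so it lies in the open rhombus. On the segment $zo$, the maps $\rho\circ\phi$ and $\phi\circ r$ are straight paths with the same initial point. They have the same velocity by \eqref{eq:rot}, so they coincide. Hence $\rho(\phi(o))=\phi(o)$, a contradiction. The last assertion follows from Lemma \ref{lem:norm}.
\end{proof}

\section{Coxeter wheels and their spokes}\label{sec:wheel}

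\subsection{The wheels}
We recall the wheels of \cite[\S3]{CJK}. Each has a regular $h$-gon $O$ as its outer boundary and carries a flat map to $\Fb$.

The $A_k$-wheel is one of the two regular $h$-gons that tile $\Fb$. The $D_k$-wheel is the fan of all $B$-triangles. It is a regular $h$-gon whose center also counts as a vertex. Its opposite sides are identified in $\Fb$, because the gluings are translations.

An $E$-type wheel is a ring in which $pq$ equilateral triangles alternate with $pq$ copies of a block made of $B$-triangles (Figure \ref{fig:wheels}). We call the unit segments along which these pieces are joined \emph{rungs}.
\begin{center}
\begin{tabular}{c||l|l|l}
 & block & its two rungs & angle at a vertex of $O$\\ \hline
$E_6$ & half of a square & the legs & $45^\circ+60^\circ+45^\circ$\\
$E_7$ & fan of three $B$-triangles & the first and third bases & $50^\circ+50^\circ+60^\circ$\\
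$E_8$ & regular pentagon & two nonadjacent sides & $108^\circ+60^\circ$
\end{tabular}
\end{center}
For $E_6$, the sides of $O$ are the hypotenuses. For $E_7$ and $E_8$, they are the free sides of the equilateral triangles and the unit sides that connect the two rungs of a block. In each case the angle in the table is $\pi-2\pi/h$, so the ring closes up.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\scriptsize]
\clip (-2.35,1.7) rectangle (2.35,3.95);
\begin{scope}[scale=1.25]
\fill[black!15] (120:2.732)--(90:2.732)--(60:2.732)--(75:1.932)--(105:1.932)--cycle;
\foreach \t in {-90,-60,-30,0,30,60}
 {\draw[rotate=\t] (120:2.732)--(90:2.732)--(105:1.932)--cycle (105:1.932)--(75:1.932);}
\node at (120:2.95) {$P_0$}; \node at (90:2.92) {$P_1$}; \node at (60:2.95) {$P_2$};
\node at (105:1.72) {$C$}; \node at (75:1.72) {$C'$};
\end{scope}
\end{tikzpicture}\hfill
\begin{tikzpicture}[font=\scriptsize]
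\clip (-2.35,1.7) rectangle (2.35,3.95);
\begin{scope}[scale=1.19]
\fill[black!15] (120:2.879)--(100:2.879)--(80:2.879)--(60:2.879)--(70:2.240)--(90:1.970)--(110:2.240)--cycle;
\foreach \t in {-80,-40,0,40,80}
 {\draw[rotate=\t] (100:2.879)--(80:2.879)--(90:1.970)--cycle
 (120:2.879)--(100:2.879)--(110:2.240)--cycle (130:1.970)--(110:2.240)--(90:1.970);}
\node at (120:3.1) {$P_0$}; \node at (100:3.08) {$P_1$}; \node at (80:3.08) {$P_2$}; \node at (60:3.1) {$P_3$};
\node at (110:1.97) {$C$}; \node at (70:1.97) {$C'$}; \node at (90:1.78) {$R$};
\end{scope}
\end{tikzpicture}\hfill
\begin{tikzpicture}[font=\scriptsize]
\clip (-2.35,1.7) rectangle (2.35,3.95);
\begin{scope}[scale=0.715]
\fill[black!15] (120:4.783)--(108:4.783)--(96:4.783)--(84:4.783)--(72:4.783)--(60:4.783)--(78:3.891)--(102:3.891)--cycle;
\foreach \t in {-72,-48,-24,0,24,48,72}
 {\draw[rotate=\t] (96:4.783)--(84:4.783)--(78:3.891)--(90:3.218)--(102:3.891)--cycle (108:4.783)--(96:4.783);}
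\foreach \j in {0,...,5} {\node at ({120-12*\j}:5.13) {$P_{\j}$};}
\node at (102:3.42) {$C$}; \node at (78:3.42) {$C'$}; \node at (90:2.9) {$R$};
\end{scope}
\end{tikzpicture}
\caption{Parts of the wheels for $E_6$, $E_7$ and $E_8$. The lens $Y$ is shaded.}
\label{fig:wheels}
\end{figure}

Here is the map to $\Fb$. In type $E$, the number $e^{i\theta}$ has order $pq$, so $G=\langle\rho\rangle$. Orient the $pq$ sides of the $A$-triangles counterclockwise. By \eqref{eq:rot} their directions are distinct and equally spaced. Orient the rungs in the same way, and turn $W$ so that they have these directions. Each rung is then a translate of exactly one side. Map each piece of $W$ flatly to $\Fb$ so that one of its rungs goes to the corresponding side. The other rung then does so too, since a side is determined by its direction. These maps therefore fit together. For the same reason, the rotation of $W$ through $\theta$ covers $\rho$. In particular, the map is onto.

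\subsection{Directions of spokes}
In type $E$, call the vertices at which $W$ has a reflex angle \emph{corners}. They span a regular $pq$-gon $K$. Let $C,C'$ be consecutive corners. For $E_7$ and $E_8$, there is one more inner vertex $R$ between them, and we call the triangle $CRC'$ a \emph{pocket}. The wheel meets the interior of $K$ only in the pockets.

Number the vertices $P_j$ of $O$ as in Figure \ref{fig:wheels}. Together with the \emph{outer chain} $P_0P_1\cdots P_m$, consider the following \emph{inner chain}.
\begin{center}
\begin{tabular}{c||c|l|l|l}
 & $m$ & inner chain & its sides & its angles\\ \hline
$E_6$ & $2$ & $P_0CC'P_2$ & unit segments & $90^\circ+60^\circ$\\
$E_7$ & $3$ & $P_0CRC'P_3$ & legs of $B$-triangles & $80^\circ+80^\circ$ and $50^\circ+60^\circ+50^\circ$\\
$E_8$ & $5$ & $P_0CC'P_5$ & diagonals of pentagons & $36^\circ+60^\circ+72^\circ$
\end{tabular}
\end{center}
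Its sides are equal and its angles are $\pi-2\pi/h$. So the inner chain, like the outer one, is part of a regular $h$-gon. The two chains bound a convex polygon $Y\subset W$, the \emph{lens}.

\begin{lemma}\label{lem:dir}
In every type, the angle between any two spokes is a multiple of $\pi/h$.
\end{lemma}

\begin{proof}
Call a segment \emph{special} if its angle with a side of $O$ is a multiple of $\pi/h$. All chords of $O$ are special by the inscribed angle theorem. This settles types $A$ and $D$.

In type $E$, all chords of the inner chain are special for the same reason, because $P_0P_m$ is one of them. The sides of the triangles and pentagons in Figure \ref{fig:wheels} are special, since their angles are multiples of $\pi/h=15^\circ,10^\circ,6^\circ$, respectively. A perpendicular to a special segment is also special.

The inscribed angles $\angle P_0P_mC$ and $\angle P_0P_mP_{-1}$ both equal $\pi/h$. So $C$ lies on the chord $P_mP_{-1}$, and likewise $C'$ lies on $P_0P_{m+1}$. Hence the only vertices of $O$ on or beyond the line $CC'$, as seen from the center, are $P_0,\dots,P_m$. A spoke that enters a pocket cannot leave it again, so it ends at the tip of that pocket. Any other spoke from a corner avoids the interior of $K$, so it ends on or beyond the line of one of the two sides of $K$ at that corner. Up to symmetries of $W$, it thus suffices to treat spokes from $C$ or $R$ to $P_0,\dots,P_m$. Those not covered by the previous paragraph are the following.
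\begin{itemize}
\item For $E_7$, the spoke $CP_2$ is the perpendicular bisector of $RP_1$.
\item For $E_8$, the spoke $CP_4$ is the perpendicular bisector of $C'P_3$. The spokes $CP_3$ and $RP_2$ are diagonals of a pentagon, hence parallel to sides of it. The spoke $RP_1$ is the base of the isosceles triangle $RCP_1$, whose base angles are $6^\circ$.
\end{itemize}
All of these are special. For $E_8$, the segment $RP_0$ leaves $W$, because the angle $RCP_0$ measured inside $W$ is $108^\circ+60^\circ+36^\circ>180^\circ$.
\end{proof}

\subsection{Spokes are roots}
For $E_6$ we will also use the convex hexagon $X$ formed by a square of $\Fb$ and the $A$-triangles on two opposite sides. It carries a flat map to $\Fb$. Its sides and diagonals make angles that are multiples of $15^\circ$, and we call them the spokes of $X$.

\begin{prop}\label{prop:spoke}
Every spoke of $W$ or $X$ maps to an embedded arc $L$ with $L\cap\rho(L)=\emptyset$ and $[L]\in\Phi_\Gamma$.
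\end{prop}

\begin{proof}
Extend the spoke to a triangulation of the region by spokes. All angles of the triangles are positive multiples of $\pi/h$. So a triangle adjacent to the spoke contains the half of the rhombus on its side.

If the spoke lies on the boundary of the region, we take the triangle on the other side from the tiling of $\Fb$. It is an $A$-triangle, a triangle spanned by vertices of a regular $p$-gon (if $\epsilon=0$), or a $B$-triangle (if $\epsilon=1$). Its angles are again at least $\pi/h$.

The triangles meet the punctures only at their vertices. Hence the open rhombus maps flatly to $F$, and Lemma \ref{lem:rhombus} applies.
\end{proof}

\begin{cor}\label{cor:polygon}
Let $v_0,\dots,v_r$ be the vertices of a convex polygon in $W$ or $X$ whose sides and diagonals are all spokes. Then $e_j-e_i\mapsto[v_iv_j]$ is an isometric embedding of the root lattice of type $A_r$ into $H$.
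\end{cor}

\begin{proof}
The classes $[v_0v_i]$ for $i\geq1$ and their differences $[v_iv_j]$ have norm $2$. Hence $([v_0v_i],[v_0v_j])=1$ for $i\ne j$. This is the Gram matrix of the vectors $e_i-e_0$.
\end{proof}

\section{Geometric root systems (proof of Theorems \ref{thm:roots}(1) and \ref{thm:wheel})}\label{sec:roots}

The vector of a spoke is the period of $\omega$ over its class. This proves the second assertion of Theorem \ref{thm:wheel}. Roots generate $H$ by (S2), and spokes are roots by Proposition \ref{prop:spoke}. It remains to identify the lattice and to show that every root is the class of a spoke.

\subsection{The case of $A_k$}
The involution $(x,y)\mapsto(x,-y)$ exchanges the two $h$-gons of $\Fb$ and reverses each of their sides. So the two polygons have the same sides, and the sides of $W$ generate $H$. By Corollary \ref{cor:polygon}, $H$ is the $A_k$ lattice, and the spokes give all its roots $e_j-e_i$.

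\subsection{The case of $D_k$}
Let $n=k-1\ge3$, and let $r_i$ $(i\in\Z/2n)$ be the classes of the spokes leaving the center, in cyclic order. They generate $H$. Since opposite sides are identified, $r_{i+1}-r_i=r_{i+n}-r_{i+n+1}$. So $\delta=r_i+r_{i+n}$ is independent of $i$. For $j\ne i,i+n$, the class $r_j-r_i$ comes from a spoke, and hence $(r_i,r_j)=1$. Writing $\delta=r_j+r_{j+n}$ for such a $j$, we get $(r_i,\delta)=2$, and then $(\delta,\delta)=4$.

It follows that $e_0=\delta/2$ and $e_i=r_i-\delta/2$ $(1\le i\le n)$ are orthonormal. We have $r_i=e_0+e_i$ and $r_{i+n}=e_0-e_i$. So the spokes give exactly the vectors $\pm e_i\pm e_j$ with $0\le i<j\le n$. Thus $H$ is the $D_k$ lattice, and these are all its roots.

\subsection{The cases of $E_6$, $E_7$ and $E_8$}
\begin{lemma}
The form $(\cdot,\cdot)$ is positive definite.
\end{lemma}

\begin{proof}
The hexagon $X$ for $E_6$, and the lens $Y$ for $E_7$ and $E_8$, is a convex $k$-gon. By Corollary \ref{cor:polygon}, the form is positive definite on a hyperplane of $H\otimes\R$. So it is enough to show that its determinant is positive.

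By (S1), $(\alpha,\beta)=\langle\alpha,(1+\rho_*)\beta\rangle$. By (S2), the determinant is therefore $\det(1+\rho_*)$. As $\rho_*$ is real and of finite order, this is positive unless $-1$ is an eigenvalue. For $E_7$ and $E_8$, the order $pq$ of $\rho$ is odd. For $E_6$, the map $\rho^4$ turns each $A$-triangle by a third of a turn. The sides of these triangles generate $H$, so $1+\rho_*^4+\rho_*^8=0$. In no case is $-1$ an eigenvalue.
\end{proof}

\begin{lemma}\label{lem:count}
The oriented spokes of $W$ give at least $kh$ different classes.
\end{lemma}

\begin{proof}
In a regular $h$-gon of side $\ell$, a chord spanning $j$ sides has length $\ell\sin(j\pi/h)/\sin(\pi/h)$. The perpendicular bisectors in the proof of Lemma \ref{lem:dir} have length $\frac{\sqrt3}{2}+\frac12\tan50^\circ$ for $E_7$ and $\frac{\sqrt3}{2}+\frac12\tan72^\circ$ for $E_8$. So the lens contains spokes of the following lengths, to two decimals.
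\begin{center}
\begin{tabular}{c||l|l|c}
 & chords of the outer chain & other chords of the inner chain & bisector\\ \hline
$E_6$ & $1.41,\ 2.73$ & $1,\ 1.93$ & \\
$E_7$ & $1,\ 1.97,\ 2.88$ & $0.78,\ 1.53,\ 2.24$ & $1.46$\\
$E_8$ & $1,\ 1.99,\ 2.96,\ 3.89,\ 4.78$ & $1.62,\ 3.22$ & $2.40$
\end{tabular}
\end{center}
By rotating $W$ and reversing orientations, we find each length in $h$ directions. Different vectors come from different classes. This proves the lemma for $E_7$ and $E_8$.

For $E_6$, we show that each of these vectors of length $1$ or $1.93$ comes from two classes, which gives $6\cdot12$ classes in all. Let $L$ be $P_0C$ or $P_0C'$. It lies in the union of a half-square and a triangle. So we can view it as a spoke $v_iv_j$ of a hexagon $X=v_0\cdots v_5$, with $j\not\equiv i+3\pmod 6$. Apply the half-turn of $W$ to $L$ and reverse the orientation. The new spoke has the same vector as $L$, and its class is $-\rho_*^6[L]$. Now $\rho^6(x,y)=(-x,y)$ fixes the centers of the squares, so it is also covered by the half-turn of $X$. Hence $-\rho_*^6[L]=[v_{j+3}v_{i+3}]$, which differs from $[v_iv_j]$ by Corollary \ref{cor:polygon}.
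\end{proof}

The vectors of norm $2$ in a positive definite even lattice form a simply-laced root system in their span. Let the irreducible components of $\Phi_\Gamma$ have ranks $k_i$ and Coxeter numbers $h_i$. Then $\sum k_i\le k$ and $|\Phi_\Gamma|=\sum k_ih_i$. By the table in the introduction, every irreducible simply-laced system of rank at most $k$, other than $E_k$, has Coxeter number less than $h$. Thus $|\Phi_\Gamma|\le kh$, with equality only for type $E_k$. Lemma \ref{lem:count} forces equality and shows that the spokes give all roots. This completes the proof of Theorems \ref{thm:roots}(1) and \ref{thm:wheel}. \qed

\begin{remark}
The description of the orbits of $-\rho_*$ in \cite[\S9]{CJK} follows at once. This operator is an isometry by (S1). Its $h$-th power is the identity: $\rho^h=\mathrm{id}$ if $h$ is even, and $\rho^h(x,y)=(x,-y)$ acts on $H$ by $-1$ if $h$ is odd. It multiplies periods by $e^{2\pi i/h}$, and every root has nonzero period because it comes from a spoke. Hence it has exactly $k$ orbits on $\Phi_\Gamma$, each of size $h$.
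\end{remark}

\section{Equivalent descriptions of roots (proof of Theorem \ref{thm:roots}(2))}\label{sec:equiv}

Conditions (i) and (ii) are equivalent because the form is even and positive definite. Theorem \ref{thm:wheel} and Proposition \ref{prop:spoke} give (i)$\Rightarrow$(iii). Lemma \ref{lem:norm} gives (iii)$\Rightarrow$(ii), and (S2) gives (iv)$\Rightarrow$(i). The remaining implication is the following.

\begin{prop}
Every $\alpha\in\Phi_\Gamma$ belongs to a distinguished basis.
\end{prop}

\begin{proof}
Expand $\alpha$ in a distinguished basis. By (S3), we can make all coefficients nonnegative. We can also move the members with coefficient zero to the end, without altering the other members. Then
$$\alpha=n_1\alpha_1+\dots+n_r\alpha_r,\qquad n_i>0 .$$
Put $u_i=n_1\alpha_1+\dots+n_i\alpha_i-\alpha/2$ for $0\le i\le r$, and write $|u|^2=(u,u)$. Choose the basis so that $r$ is minimal and, subject to this, $\sum|u_i|^2\in\frac12\Z_{\ge0}$ is minimal. If $r=1$, then $\alpha=\alpha_1$. Suppose that $r\ge2$.

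We have $|u_0|^2=|u_r|^2=\frac12$. For $0<i<r$, both $u_i\pm\alpha/2$ are nonzero elements of $H$, so
$$2|u_i|^2+1=|u_i+\alpha/2|^2+|u_i-\alpha/2|^2\ge4 .$$
Hence the first index $i$ at which $|u_i|$ is maximal satisfies $0<i<r$. Write
$$u=u_i,\quad\beta=\alpha_i,\quad\gamma=\alpha_{i+1},\quad n=n_i,\quad m=n_{i+1},\quad c=(\beta,\gamma)\in\{0,\pm1\}.$$
The inequalities $|u-n\beta|<|u|$ and $|u+m\gamma|\le|u|$ say that
$$s:=(u,\beta)-n>0,\qquad t:=-(u,\gamma)-m\ge0 .$$
The two braid moves rewrite $n\beta+m\gamma$ as
$$m(\gamma-c\beta)+(n+cm)\beta\qquad\text{and}\qquad(m+cn)\gamma+n(\beta-c\gamma).$$
They leave $u_j$ unchanged for $j\ne i$. They replace $u$ by $u-(n+cm)\beta+m\gamma$ and by $u-n\beta+(m+cn)\gamma$, respectively. Expanding, we find that $|u|^2$ changes by
$$-2\big((n+cm)s+mt\big)\qquad\text{and}\qquad-2\big(ns+(m+cn)t\big).$$
If $m+cn=0$, the second move lowers $r$. If $m+cn>0$, it lowers $\sum|u_j|^2$. If $m+cn<0$, then $c=-1$ and $n+cm>0$, so the first move lowers this sum. Each case contradicts the choice of the basis.
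\end{proof}

\section{The Lie algebra (proof of Theorem \ref{thm:lie})}\label{sec:lie}

By (S1), $[\var(\alpha),g_\beta]=(\alpha,\beta)g_\beta$ for all $\alpha\in H$ and $\beta\in\Phi_\Gamma$. The sum of two roots is a root exactly when their inner product is $-1$. The sign $N_{\alpha,\beta}$ is bimultiplicative on $H$, and for roots $\alpha,\beta$ we have
\begin{equation}\label{eq:N}
N_{\alpha,\alpha}=-1,\qquad N_{\alpha,\beta}N_{\beta,\alpha}=(-1)^{(\alpha,\beta)} .
\end{equation}
In particular, the bracket is skew-symmetric.

\subsection{The Jacobi identity}
Give $g_\alpha$ degree $\alpha$ and $H_1(M;\Z)$ degree $0$. The bracket respects this grading. The operator $\mathrm{ad}\,\var(\alpha)$ acts in degree $\delta$ by the scalar $(\alpha,\delta)$, so it is a derivation. It remains to show that
$$J=[[g_\alpha,g_\beta],g_\gamma]+[[g_\beta,g_\gamma],g_\alpha]+[[g_\gamma,g_\alpha],g_\beta]$$
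vanishes. Since $J$ is alternating, we may assume that $\alpha,\beta,\gamma$ are distinct, and we may permute them. The degree $\delta=\alpha+\beta+\gamma$ of $J$ has norm $6+2S$, where $S=(\alpha,\beta)+(\beta,\gamma)+(\gamma,\alpha)$. So $J=0$ unless $S$ is $-2$ or $-3$. Each of the three inner products lies in $\{-2,-1,0,1\}$, which leaves three cases.
\begin{enumerate}
\item $\beta=-\alpha$. After exchanging $\alpha$ and $\beta$ if necessary, $(\alpha,\gamma)$ is $0$ or $-1$. If it is $0$, all three terms vanish. If it is $-1$, then
$$J=g_\gamma+N_{\gamma,\alpha}N_{\gamma+\alpha,-\alpha}\,g_\gamma=(1+N_{\alpha,\alpha})g_\gamma=0 .$$
\item $(\alpha,\beta)=(\beta,\gamma)=-1$ and $(\gamma,\alpha)=0$. By \eqref{eq:N},
$$J=N_{\beta,\gamma}\big(N_{\alpha,\beta}N_{\alpha,\gamma}+N_{\beta,\alpha}N_{\gamma,\alpha}\big)g_\delta=0 .$$
\item All three inner products are $-1$, so $\delta=0$. Then $N_{\beta,\gamma}=N_{\beta,\alpha}N_{\beta,\beta}=N_{\alpha,\beta}$, and likewise $N_{\gamma,\alpha}=N_{\beta,\gamma}$. Hence $J=N_{\alpha,\beta}\,\var(\gamma+\alpha+\beta)=0$.
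\end{enumerate}

\subsection{Simplicity and type}
Let $\mathfrak h=H_1(M;\C)$. Since the form is nondegenerate, the weight spaces of $\mathfrak h$ in $\g\otimes\C$ are $\mathfrak h$ and the lines $\C g_\alpha$. A nonzero ideal contains a nonzero weight vector. It then contains some $g_\alpha$, because the roots span $H$. An ideal that contains $g_\alpha$ contains $\var(\alpha)$, and hence every $g_\beta$ with $(\alpha,\beta)\ne0$. As $\Phi_\Gamma$ is irreducible, the ideal is the whole algebra.

Thus $\g\otimes\C$ is simple, with Cartan subalgebra $\mathfrak h$ and root system $\Phi_\Gamma$. A complex simple Lie algebra is determined by its root system \cite[\S14.2]{Hu}, so this is the one of type $\Gamma$. \qed

\end{document}
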